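\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TT}{\mathsf{T}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}

\title{Minimal log discrepancies of complete intersection mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

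\begin{document}

\begin{abstract}
Esser used the Berglund--H\"ubsch--Krawitz mirror to compute the minimal log discrepancy of the quotient of a quasismooth Delsarte Calabi--Yau hypersurface by its full toric automorphism group. We extend the formula to every group of toric automorphisms, and to nondegenerate or quasismooth complete intersections in any projective toric variety: the minimal log discrepancy is the smallest positive degree of a mirror monomial. The only exception, which does occur, is the degree $1/2$ in codimension at least two. We deduce that these quotients satisfy the sharp lower bound conjectured by Esser, Totaro and Wang, whatever the codimension. For hypersurfaces we prove the bound with no nondegeneracy hypothesis and determine when equality holds.
\end{abstract}

\maketitle

\section{Introduction}

A projective pair $(X,B)$ is \emph{Calabi--Yau} when $K_X+B\sim_\Q 0$. The klt Calabi--Yau pairs with standard coefficients are the quotients $V/G$, where $V$ has canonical singularities and trivial canonical class and $G$ is a finite group. Their minimal log discrepancies (mlds) are bounded away from zero in each dimension \cite[Proposition 2.1]{ETW}. The best bound is expected to come from Sylvester's sequence $s_0=2$, $s_{i+1}=s_0\cdots s_i+1$. Put
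\[
\delta_n:=\frac{1}{s_{n+1}-1}=\prod_{i=0}^n\frac1{s_i}=1-\sum_{i=0}^n\frac1{s_i}.
\]
Jihao Liu observed (see \cite[Theorem 3.1]{ETW}) that for general hyperplanes $H_i$, the pair
\begin{equation}\label{liu}
\Big(\PP^n,\ \sum_{i=0}^n\Big(1-\frac1{s_i}\Big)H_i+(1-\delta_n)H_{n+1}\Big)
\end{equation}
is Calabi--Yau with mld $\delta_n$. Esser, Totaro and Wang conjectured that no $n$-dimensional klt Calabi--Yau pair with standard coefficients has smaller mld, and proved this for $n\le2$ \cite[Conjecture 3.2, Proposition 6.8]{ETW}.

Esser \cite[Theorem 3.1]{Esser} found that mirror symmetry computes some of these mlds. His theorem concerns a well-formed quasismooth Calabi--Yau hypersurface $V$ in weighted projective space whose equation is of Delsarte type, meaning that its matrix of exponents is square and invertible. It says that the quotient of $V$ by its full toric automorphism group has mld $\min_i a_i^\TT/d^\TT$, where $a_i^\TT$ and $d^\TT$ are the weights and degree of the Berglund--H\"ubsch--Krawitz (BHK) mirror. The formula was applied in \cite{Esser,ET} to produce varieties with very small mld.

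We remove the restrictions on the group, the number of monomials, the ambient toric variety and the codimension. To a system of equations $f=(f_1,\dots,f_c)$ and a group $G$ of toric automorphisms we attach a graded set of \emph{mirror monomials} (Definition \ref{mirrordef}). Let $\mu(f,G)$ be the smallest positive degree in this set.

\begin{theorem}[Theorem \ref{formula}]\label{introformula}
Let $V=\{f_1=\dots=f_c=0\}$ be a nondegenerate or quasismooth Calabi--Yau complete intersection in a projective toric variety, and let $G$ be any group of toric automorphisms of $f$. Then
\[
\mld(V/G)=\mu(f,G),
\]
except possibly when $c\ge2$ and $\mu(f,G)=\frac12$. In that case $\mld(V/G)\ge\frac12$.
\end{theorem}

For a Delsarte hypersurface, quasismooth or not, this reads
\begin{equation}\label{bhk}
\mld(V/G)=\frac{\min\{\text{weighted degrees of nonconstant $G^\TT$-invariant monomials}\}}{d^\TT},
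\end{equation}
where $G^\TT$ is Krawitz's dual group. Esser's theorem is the quasismooth case with $G^\TT$ trivial. Neither the exception at $\frac12$ nor the hypothesis on $V$ can be dropped from Theorem \ref{introformula} (Remark \ref{examples}).

Our second result proves the conjecture of Esser, Totaro and Wang for all of these quotients.

\begin{theorem}[Theorem \ref{bound}]\label{introbound}
Let $V$ be an $n$-dimensional Calabi--Yau complete intersection in a projective toric variety, and let $G$ be a group of toric automorphisms of its equations. If $V$ is nondegenerate, or quasismooth, or a hypersurface, then
\[
\mld(V/G)\ge\frac1{s_{n+1}-1}.
\]
For hypersurfaces, equality holds exactly when $V/G$ is crepant birational to the pair \eqref{liu}.
\end{theorem}

The bound is attained in every dimension, since \eqref{liu} is a quotient of a Fermat hypersurface \cite[Section 4]{Esser}. For quasismooth weighted complete intersections it holds for every finite group of automorphisms, abelian or not (Corollary \ref{allgroups}). We do not prove the conjecture for arbitrary pairs, or for complete intersections of codimension at least two that are neither nondegenerate nor quasismooth.

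The proofs build on several earlier ideas. Computing discrepancies from Newton polytopes goes back to Khovanskii \cite{Kho} and Batyrev \cite{Bat}; see \cite{HMW} for complete intersections and \cite{ELW} for quotients of hypersurface singularities. That method gives the inequality $\mld\ge\mu$ once one knows that a certain ambient pair is log canonical. For the reverse inequality we compare a log canonical Calabi--Yau pair with its minimal log canonical centers (Proposition \ref{source}). The minimal model argument used there is modeled on \cite{FMP,FMM}.

For nondegenerate hypersurfaces, the lower bound can be deduced from the theorem of Averkov, Kr\"umpelmann and Nill on lattice simplices with one interior point \cite{AKN}. The difficulty in general is to get a bound that does not depend on the codimension. We do this with an inequality for Minkowski sums (Proposition \ref{polytope}). Its proof combines a product-sum inequality in the spirit of Averkov \cite{Ave} with a signed version of Soundararajan's argument on Egyptian fractions \cite{Sou}. Degenerate hypersurfaces are handled with the volume bound of Balletti, Kasprzyk and Nill \cite{BKN}.

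Section \ref{background} fixes notation and defines the mirror monomials. Section \ref{formulasection} proves Theorem \ref{introformula}, and Section \ref{applications} proves Theorem \ref{introbound}.

\section{Notation and Background}\label{background}

The ground field is $\C$. We write $\one=(1,\dots,1)$, and $|a|$ for the sum of the coordinates of a vector $a$.

\subsection{Log discrepancies and sources}

We follow the terminology of \cite{Kol}. The \emph{standard} coefficients are the numbers $1-\frac1b$ with $b\in\Z_{>0}\cup\{\infty\}$. The mld of a pair is the infimum of the log discrepancies $a_E(X,B)$ over all prime divisors $E$ on or over $X$. It is at most $1$ when $\dim X>0$.

A Calabi--Yau pair carries a rational $\ell$-canonical form $\eta$ with divisor $-\ell B$, for some $\ell>0$. Then $a_E(X,B)=1+\ord_E(\eta)/\ell$, and we call this number the \emph{log order} of $\eta$ along $E$. Two such pairs are crepant birational if a birational map identifies suitable powers of their forms up to a scalar. On auxiliary smooth models we allow $B$ to have negative coefficients. If $X$ is smooth and $B=\sum(1-a_i)D_i$ has simple normal crossing (snc) support, then
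\begin{equation}\label{snc}
a_E(X,B)\in\Z_{\ge0}+\sum_i\Z_{\ge0}\,a_i\quad\text{for every }E.
\end{equation}

Under a finite extension of function fields, log orders are multiplied by ramification indices. Let a finite group $G$ act faithfully on a canonical variety $V$ with $K_V\sim0$. The log discrepancies of the quotient pair $V/G$ are then the numbers $a_F(V)/|I_F|$, where $F$ is a divisor over $V$ and $I_F\subset G$ is its inertia group. Inertia groups are cyclic, so
\begin{equation}\label{cyclic}
\mld(V/G)=\min_{g\in G}\mld(V/\langle g\rangle)\ge\frac1{|G|}.
\end{equation}

We use three facts about a log canonical (lc) Calabi--Yau pair $(X,B)$.
\begin{enumerate}
\item[(a)] Given $E$ with $a_E(X,B)\le1$, there is a $\Q$-factorial dlt crepant model on which $E$ is a divisor and all other exceptional divisors have coefficient $1$ \cite[Corollaries 1.36 and 1.38]{Kol}.
\item[(b)] If $a_S(X,B)=0$, the residue of $\eta$ along $S$ defines an lc Calabi--Yau pair $(S,B_S)$ up to crepant birational equivalence. On a $\Q$-factorial dlt model with boundary $S+\sum b_iB_i$, the coefficient of a prime divisor $P$ in $B_S$ is $1-(1-\sum k_ib_i)/m$. Here $m\ge1$ and $k_i\ge0$ are integers, and $k_i>0$ if $P\subset B_i$. The coefficient is less than $1$ if $P$ lies in some $B_i$ with $0<b_i<1$. If the $b_i$ are standard, so are the coefficients of $B_S$. See \cite[Chapter 16]{FA} and \cite[Sections 4.1--4.2]{Kol}.
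\item[(c)] Repeated adjunction to a minimal lc center of a dlt model gives a klt Calabi--Yau pair, the \emph{source} of $(X,B)$. Its crepant birational class depends only on that of $(X,B)$ \cite[Theorems 4.40 and 4.45]{Kol}. In particular, the pair $(S,B_S)$ in (b) has the same source as $(X,B)$, and a klt pair is its own source.
\end{enumerate}

\subsection{Complete Intersections in Toric Varieties}

Let $Y$ be a projective toric variety of dimension $n+c$, where $n,c\ge1$. Let $T$ be its torus, $N$ and $M$ the lattices of cocharacters and characters, and $e_1,\dots,e_p\in N$ the primitive generators of the rays. We embed $M$ in $\Z^p$ by $m\mapsto(\langle m,e_\rho\rangle)_\rho$. Since $Y$ is complete, $M_\R\cap\R^p_{\ge0}=\{0\}$.

Let $f_1,\dots,f_c$ be homogeneous elements of the Cox ring $\C[x_1,\dots,x_p]$ whose degrees add up to the degree of $x_1\cdots x_p$. In coordinates $t_i$ on $T$, set
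\[
\Omega=\frac{x_1\cdots x_p}{f_1\cdots f_c}\,\dlog t_1\wedge\dots\wedge\dlog t_{n+c}.
\]

\begin{definition}
Suppose that the subscheme $V^\circ=\{f_1=\dots=f_c=0\}$ of $T$ is integral of dimension $n$. Its closure $V\subset Y$ is a \emph{Calabi--Yau complete intersection} if $V$ is normal with canonical singularities and the residue $\omega$ of $\Omega$ has no zeros or poles on $V$.
\end{definition}

For well-formed complete intersections, the condition on $\omega$ is the adjunction formula.

Let $A_j\subset\Z^p_{\ge0}$ be the set of exponents of $f_j$, and put
\[
\Delta_j=\conv(A_j),\qquad \Delta=\Delta_1+\dots+\Delta_c-\one\subset M_\R,\qquad
\varphi(w)=-\min_{m\in\Delta}\langle m,w\rangle\quad(w\in N_\R).
\]
The function $\varphi$ is convex and takes integer values on $N$, and $\varphi(e_\rho)\le1$. For $b\in\R^p$ we have
\begin{equation}\label{support}
\varphi\Big(-\sum_\rho b_\rho e_\rho\Big)=\sum_j\max_{m\in\Delta_j}b\cdot m-|b|.
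\end{equation}
Differences of points of $\Delta_j$ lie in $M_\R$. So each $w\in N_\R$ determines a face $\Delta_j^w$ on which it is minimal, and an initial form $f_j^w$ supported on that face.

We call $V$ \emph{nondegenerate} if, for every $w$, the subscheme $\{f_1^w=\dots=f_c^w=0\}$ of $T$ is empty or smooth of codimension $c$. By Bertini's theorem, this condition holds for general coefficients. We call $V$ \emph{quasismooth} if $Y$ is simplicial, $V$ is the whole zero locus of $f$ in $Y$, and $\{f=0\}\subset\mathbb A^p$ is smooth of codimension $c$ outside the irrelevant locus.

The group $\Aut_T(f)$ of \emph{toric automorphisms} consists of the elements of $T$ that multiply each $f_j$ by a scalar. It acts freely on $V^\circ$, and it is finite because $V$ is not uniruled. When $c=1$ it is the stabilizer of $V$ in $T$. For $G\subset\Aut_T(f)$, let $N_G\supset N$ and $M_G\subset M$ be the lattices of the torus $T/G$. Differences of points of $A_j$ lie in $M_G$.

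The \emph{direction space} of a polytope is the span of the differences of its points. Polytopes $Q_1,\dots,Q_k$ are \emph{independent} if there are linearly independent vectors $v_1,\dots,v_k$ with $v_j$ in the direction space of $Q_j$. By multilinearity, each $v_j$ can then be taken from any given spanning set of that space. We say that $w\in N_\R$ is \emph{tropical} if $\Delta_1^w,\dots,\Delta_c^w$ are independent. The following criterion uses the idea of the Shapley--Folkman lemma.

\begin{lemma}\label{alternative}
Let $Q_1,\dots,Q_k\subset\R^r_{\ge0}$ be lattice polytopes, none containing $0$. If they are not independent, then there is a nonzero $b\in\R^r_{\ge0}$ with $\sum_j\min_{m\in Q_j}b\cdot m\ge|b|$.
\end{lemma}

\begin{proof}
Suppose that there is no such $b$. By the separation theorem, $\sum Q_j$ contains a point $u$ whose coordinates are all less than $1$. Choose a vertex $(u_j)$ of the polytope $\{(u_j)\in\prod Q_j:\sum u_j=u\}$, and let $F_j$ be the smallest face of $Q_j$ containing $u_j$. The sum of the direction spaces of the $F_j$ is direct, since a relation among them would let us move $(u_j)$ in two opposite directions. Each $u_j$ is nonzero with coordinates in $[0,1)$, so it is not a lattice point. Hence $\dim F_j\ge1$ for all $j$, and the $Q_j$ are independent.
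\end{proof}

\subsection{Mirror Monomials}

In the BHK construction, the monomials of $f$ become the variables of the mirror. We use the same principle, as in the toric formulations of \cite{Bor,ACG}. Introduce a variable $y_{j,m}$ for each $j$ and each $m\in A_j$. A system of \emph{mirror charges} is a collection of real numbers $q_{j,m}\ge0$ such that
\begin{equation}\label{charges}
\sum_{m\in A_j}q_{j,m}=1\ \text{ for all }j,\qquad\sum_{j,m}q_{j,m}\,m=\one.
\end{equation}
Such a system exists exactly when $0\in\Delta$, that is, when $\varphi\ge0$. Lemmas \ref{deform} and \ref{positive} will show this in all the cases we consider.

\begin{definition}\label{mirrordef}
A monomial $\prod y_{j,m}^{k_{j,m}}$ with $k_{j,m}\in\Z_{\ge0}$ is a \emph{mirror monomial} of $(f,G)$ if there is a $w\in N_G$ such that $k_{j,m}-k_{j,m'}=\langle m-m',w\rangle$ for all $j$ and all $m,m'\in A_j$. Its \emph{degree} is $\sum q_{j,m}k_{j,m}$. We write $\mu(f,G)$ for the smallest positive degree of a mirror monomial.
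\end{definition}

By \eqref{charges}, the degree equals $\varphi(w)+\sum_j\min_m k_{j,m}$. So it does not depend on the choice of charges, and
\begin{equation}\label{muphi}
\mu(f,G)=\min\big(\{1\}\cup\{\varphi(w):w\in N_G,\ \varphi(w)>0\}\big).
\end{equation}

To see that Theorem \ref{introformula} specializes to \eqref{bhk}, let $f$ be a Delsarte polynomial of degree $d=|a|$ on a well-formed $\PP(a_0,\dots,a_{n+1})$. Its exponents are the rows of an invertible matrix $A$. They are affinely independent, so $f$ is nondegenerate. The equations \eqref{charges} say that the $q_i$ are the column sums of $A^{-1}$, which are the numbers $a_i^\TT/d^\TT$.

Let $\Lambda$ be the lattice of $v\in\Q^{n+2}$ such that $\exp(2\pi iv)$ fixes $f$ and induces an element of $G$. It contains $a/d$, which $A$ sends to $\one$, and its image in $\Q^{n+2}/\Q a$ is $N_G$. Hence $y^k$ is a mirror monomial exactly when $k\in A\Lambda$. The dual group of \cite{Kra} is $G^\TT=\{\exp(2\pi iz):z\cdot A\Lambda\subset\Z\}$. So the mirror monomials are the $G^\TT$-invariant monomials.

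\section{Minimal Log Discrepancies of Complete Intersection Quotients}\label{formulasection}

This section proves the mirror formula.

\begin{theorem}\label{formula}
Let $V$ be a nondegenerate or quasismooth Calabi--Yau complete intersection of codimension $c$, and let $G\subset\Aut_T(f)$. Then mirror charges exist and $\mld(V/G)\ge\mu(f,G)$. Equality holds if $c=1$ or if $\mu(f,G)\ne\frac12$.
\end{theorem}

We first reduce to the nondegenerate case, where the mld is a minimum of $\varphi$ over tropical vectors. The main task will then be to remove the tropical condition.

\begin{lemma}\label{deform}
If $V$ is quasismooth, there is a nondegenerate Calabi--Yau complete intersection $V'$ with the same sets $A_j$ such that $\mld(V'/G)=\mld(V/G)$.
\end{lemma}

\begin{proof}
Vary the nonzero coefficients of $f$ in a small ball. The zero loci in the smooth toric stack of $Y$ form a smooth proper family of Deligne--Mumford stacks with an action of $G$. Each member is connected and meets $T$. The residue form vanishes nowhere on it, so its stabilizers act with determinant $1$. Its coarse space $V'$ therefore has Gorenstein quotient singularities and is a Calabi--Yau complete intersection.

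Finite group actions can be linearized, so the family of quotients by $G$ is analytically a product near each point of the central fiber. By properness, nearby fibers have the same local models as $V/G$, and hence the same mld. A general such fiber is nondegenerate.
\end{proof}

\begin{lemma}\label{tropical}
Suppose that $V$ is nondegenerate. Then $\Delta_1,\dots,\Delta_c$ are independent, $\varphi(w)>0$ for every nonzero tropical $w\in N_\R$, and
\[
\mld(V/G)=\min\big(\{1\}\cup\{\varphi(w):0\ne w\in N_G\text{ tropical}\}\big).
\]
\end{lemma}

\begin{proof}
Choose a smooth projective fan for $N_G$ that refines the normal fan of $\Delta$. Any given primitive vector can be made to span one of its rays. Let $\widetilde Y$ be the toric variety of this fan, and let $D_w$ be the divisor of a primitive ray generator $w$.

Each $f_j$ defines a member $H_j$ of a basepoint-free linear system on $\widetilde Y$, whose restrictions to the torus orbits are given by the initial forms of $f_j$. Nondegeneracy says that $\widetilde X=H_1\cap\dots\cap H_c$ is smooth and transverse to every orbit \cite{Kho}. Intersection numbers of the $H_j$ are mixed volumes, and a mixed volume is positive exactly when its arguments are independent. Hence the $\Delta_j$ are independent, and $\widetilde X$ meets $D_w$ exactly when $w$ is tropical.

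A power of $\Omega$ descends to $\widetilde Y$ and has log order $\varphi(w)$ along $D_w$. Taking residues, we see that $V/G$ is crepant birational to the snc pair
\begin{equation}\label{model}
\Big(\widetilde X,\ \sum_w(1-\varphi(w))D_w|_{\widetilde X}\Big).
\end{equation}
Since $V/G$ is klt, $\varphi$ is positive on the tropical rays. The tropical vectors form a subfan and $\varphi$ is linear on each cone, so $\varphi$ is positive on all nonzero tropical vectors. The formula follows from \eqref{snc}.
\end{proof}

\begin{remark}\label{shioda}
Suppose that $c=1$ and that $\Delta$ is a translate of a unimodular simplex for $M_G$. We may then take $\widetilde Y=\PP^{n+1}$, with the monomials of $f$ as coordinates, and $\widetilde X$ is a hyperplane. So $V/G$ is crepant birational to $(\PP^n,\sum_{i=0}^{n+1}(1-q_i)H_i)$ for general hyperplanes $H_i$. This gives a short proof of Esser's theorem. Monomial maps of this kind, called Shioda maps, were applied to BHK mirrors in \cite{Kel}.
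\end{remark}

\begin{lemma}\label{positive}
Let $V$ be a Calabi--Yau complete intersection.
\begin{enumerate}
\item If $c=1$, then $0$ is an interior point of $\Delta$. Equivalently, $\varphi(w)>0$ for all $w\ne0$.
\item If $V$ is nondegenerate, then $\varphi\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $w\in N$ be primitive, and suppose that $\Delta_1^w$ is not a point. In the smooth toric variety $T\cup D_w$, the closure of $V^\circ$ is a Cartier divisor that meets $D_w$. If $t$ is a local equation of $D_w$, then $\omega$ is $t^{\varphi(w)-1}$ times a generator of the dualizing sheaf of this divisor. Such a generator has no zeros on the normalization, whereas $\omega$ is regular there because $V$ is canonical. Thus $\varphi(w)\ge1$.

The polytope $\Delta$ is not a point, since $V^\circ\ne\emptyset$. If it lay in a hyperplane with primitive normal $w$, we would have $\varphi(w)+\varphi(-w)=0$, contrary to what we just proved. So $\dim\Delta=n+1\ge2$, and the inequality applies to every facet normal.

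(2) Suppose that $\varphi(w)<0$, and write $-w=\sum a_\rho e_\rho$ with $a\in\R^p_{\ge0}$. Let $\psi(b)$ be the function in \eqref{support}. Among the points of the box $0\le b\le a$ where $\psi$ is smallest, choose $b$ with $|b|$ minimal. Put $w'=-\sum b_\rho e_\rho$, so that $\varphi(w')<0$. Let $I$ be the support of $b$, and let $J$ be the set of $j$ such that $f_j$ involves some $x_\rho$ with $\rho\in I$.

For $j\in J$, the projection $Q_j$ of $\Delta_j^{w'}$ to $\R^I$ does not contain $0$. If these $Q_j$ were not independent, Lemma \ref{alternative} would give a nonzero $b'\in\R^I_{\ge0}$ with
\[
\psi(b-tb')=\psi(b)-t\Big(\sum_{j\in J}\min_{m\in Q_j}b'\cdot m-|b'|\Big)\le\psi(b)
\]
for small $t>0$. This contradicts the choice of $b$, so they are independent. For $j\notin J$ we have $\Delta_j^{w'}=\Delta_j$. These polytopes are independent and project to $0$ in $\R^I$. It follows that all the $\Delta_j^{w'}$ together are independent. So $w'$ is tropical, contradicting Lemma \ref{tropical}.
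\end{proof}

The next statement does not involve toric geometry.

\begin{proposition}\label{source}
Let $(X,B)$ be an lc Calabi--Yau pair with standard coefficients whose source has positive dimension. Let $\epsilon$ be the smallest positive log discrepancy of $(X,B)$. If $\epsilon\ne\frac12$, then the source has mld $\epsilon$.
\end{proposition}

\begin{proof}
We use induction on $\dim X$, and may assume that $(X,B)$ is not klt. Let $S$ be any divisor over $X$ of log discrepancy $0$. By (a) and (b), the pair $(S,B_S)$ has a model with standard coefficients. Applying \eqref{snc} to $S$ on a log resolution shows that its positive log discrepancies are at least $\epsilon$. By (c) and induction, it is enough to find one such $S$ for which $(S,B_S)$ has a log discrepancy in $(0,\epsilon]$. This is trivial if $\epsilon=1$, so assume that $\epsilon<1$.

Choose $E$ with $a_E(X,B)=\epsilon$, and a model $(X',B')$ as in (a). The divisor
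\[
K_{X'}+B'-(1-\epsilon)E\sim_\Q-(1-\epsilon)E
\]
is not pseudoeffective. A minimal model program with scaling for it therefore ends with a Mori fiber space $X''\to Z$ \cite[Corollary 1.3.3]{BCHM}. Every extremal ray that occurs, including the last, is positive on $E$. So $E$ is never contracted. All the models are $\Q$-factorial, and with the transforms of $B'$ they are crepant birational to $(X,B)$.

\textbf{Case 1}: On one of these models, $E$ meets the transform of $\lfloor B'\rfloor$. Pass to a $\Q$-factorial dlt modification of that model. The preimage of the old reduced boundary is a divisor contained in the new one, so $E$ still meets a component $S$ of the reduced boundary. By $\Q$-factoriality, $E\cap S$ contains a prime divisor of $S$. By (b), its log discrepancy for $(S,B_S)$ lies in $(0,\epsilon]$.

\textbf{Case 2}: On every model, $E$ is disjoint from the transform of $\lfloor B'\rfloor$. Then that transform contains no contracted curve. So every component of $\lfloor B'\rfloor$ survives on $X''$ and is finite over $Z$. Hence the general fiber of $X''\to Z$ is $\PP^1$, and these components and $E$ dominate $Z$. The boundary has degree $2$ on the general fiber. It follows that $\lfloor B'\rfloor$ is a single prime divisor $S$, of degree $1$ over $Z$. In particular $(X',B')$ is plt, and $(S,B_S)$ is klt and birational to $Z$. Let $k$ be the degree of $E$ over $Z$.

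If $\epsilon<\frac12$, then $k=1$, and the other boundary components have total degree $\epsilon$ on the fiber. This is impossible, since their coefficients are at least $\frac12$. So $\epsilon>\frac12$. The minimality of $\epsilon$ now forces $B$ to be reduced. Thus $E$ is exceptional over $X$, the boundary on $X''$ is $S+(1-\epsilon)E$, and $\epsilon=1-\frac1k$ with $k\ge3$.

Write $\C(X)=\C(Z)(z)$, so that on the generic fiber $S=\{z=\infty\}$ and $E$ is defined by a monic polynomial $P(z)=\prod_{i=1}^k(z-z_i)$. The roots $z_i$ are distinct elements of a splitting field. The function
\[
g=\Big(\sum_i(z-z_i)\Big)^k\Big/P(z)\in\C(X)
\]
is nonconstant, so it has a pole along some prime divisor $F\subset X$. Its only pole on the generic fiber is $E$, and $E\ne F$. So $\ord_F$ is nontrivial on $\C(Z)$, where it restricts to $m\ord_{F_Z}$ for some divisor $F_Z$ over $Z$ and some $m\ge1$.

Let $\theta$ be a top form on $Z$ that is a wedge of logarithmic differentials of rational functions and has log order $0$ along $F_Z$. Take $\ell$ divisible by $k$. Comparing divisors on the generic fiber gives
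\[
\eta=h\,P(z)^{-\ell/k}(\theta\wedge dz)^{\otimes\ell}\quad\text{with }h\in\C(Z).
\]
The residue of $\eta$ along $S$ is $\pm h\theta^{\otimes\ell}$. If $\alpha\in\Z$ is the log order of $\theta\wedge dz$ along $F$, then
\[
a_F(X,B)=m\,a_{F_Z}(S,B_S)+\alpha-\tfrac1k\ord_FP.
\]
Extend $\ord_F$ to the field obtained by adjoining the $z_i$. Each $\theta\wedge dz/(z-z_i)$ is a wedge of logarithmic differentials, so its log order is nonnegative. Thus $\alpha\ge\max_i\ord_F(z-z_i)$. The numbers $\ord_F(z-z_i)$ are not all equal, because $g$ has a pole along $F$. So $\alpha-\frac1k\ord_FP$ is positive, and hence at least $\frac1k$. Since $a_F(X,B)\le1$ and $(S,B_S)$ is klt, we obtain $0<a_{F_Z}(S,B_S)\le1-\frac1k=\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
By Lemma \ref{deform} we may assume that $V$ is nondegenerate. Mirror charges exist by Lemma \ref{positive}. Write $\mu=\mu(f,G)$. Lemma \ref{tropical} and \eqref{muphi} give $\mld(V/G)\ge\mu$. For the reverse inequality we may assume that $\mu<1$. Choose $w\in N_G$ with $\varphi(w)=\mu$; it is necessarily primitive.

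Suppose first that $c=1$, and regard the exponents as points of $A_1-\one\subset M$. If $w$ is tropical we are done. Otherwise $w$ takes the value $-\mu$ at a single exponent $m_0$, and values in $-\mu+\Z_{\ge1}$ at the others. As $m_0\ne0$, there is a $\rho$ with $\langle m_0,e_\rho\rangle\ge1$. Put $w'=w+e_\rho$. All exponents satisfy $\langle m,e_\rho\rangle\ge-1$, so the values of $w'$ lie in $-\mu+\Z_{\ge0}$, and its value at $m_0$ is positive. By Lemma \ref{positive}(1), $\varphi(w')=\mu$.

We claim that $w'$ is tropical. If not, it takes the value $-\mu$ at a single exponent $m_1\ne m_0$. Then $w+w'$ is at least $1-2\mu$ at $m_0$ and $m_1$, and is positive at all other exponents. There are other exponents, since $\dim\Delta\ge2$, so $w+w'\ne0$. Hence $0<\varphi(w+w')\le2\mu-1<\mu$, contradicting \eqref{muphi}. This proves the claim, and Lemma \ref{tropical} gives $\mld(V/G)=\mu$.

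Now let $c$ be arbitrary and $\mu\ne\frac12$. Choose general polynomials $f_j'$ with exponent sets $A_j$, and let $(X,B)$ be the quotient by $G$ of the Calabi--Yau pair $(Y,\sum\dv f_j')$. Take $\widetilde Y$ as in Lemma \ref{tropical}, with $w$ among the ray generators, and let $H_j'$ be the divisor of $f_j'$ on it. By Bertini's theorem,
\[
\Big(\widetilde Y,\ \sum_jH_j'+\sum_v(1-\varphi(v))D_v\Big)
\]
is an snc model of $(X,B)$. Since $\varphi\ge0$, the pair $(X,B)$ is lc. So $\sum\dv f_j'$ is reduced and $B$ has standard coefficients. By \eqref{snc}, the smallest positive log discrepancy of $(X,B)$ is $\mu$.

The intersection $H_1'\cap\dots\cap H_c'$ is nonempty because the $\Delta_j$ are independent. Let $W$ be one of its components, with the pair structure given by $c$ successive adjunctions. It meets $D_v$ only for tropical $v$. By Lemma \ref{tropical} and \eqref{snc}, it is klt with mld at least $\mld(V/G)$. By (c) it is crepant birational to the source of $(X,B)$, so its mld is $\mu$ by Proposition \ref{source}. Thus $\mld(V/G)\le\mu$.
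\end{proof}

\begin{remark}\label{examples}
Both restrictions in Theorem \ref{formula} are needed.

(1) Let $Y$ be the quotient of $\PP^1\times\PP^5$, with coordinates $t_0,t_1$ and $x_0,\dots,x_5$, by the involution that negates $t_1,x_3,x_4,x_5$. Let $f_1=t_0^2-t_1^2$, and let $f_2,f_3,f_4$ be general linear combinations of the $x_i^2$. Then $V$ is nondegenerate and isomorphic to the K3 surface $\{f_2=f_3=f_4=0\}\subset\PP^5$. The group $G$ of order $2$ that negates $t_1$ acts freely on $V$, so $\mld(V/G)=1$. But $\frac12e_{t_1}\in N_G$, and $\mu(f,G)=\varphi(\frac12e_{t_1})=\frac12$.

(2) Let $f=(x_0-x_1)^2F(x_0,x_1)+x_2^5+x_3^5+x_4^5$ on $\PP^4$, with $F$ a general cubic. Let $G$ multiply $x_2,x_3,x_4$ by a common fifth root of unity. A general quintic with the same monomials is smooth. Its quotient has singularities $\frac15(1,1,1)$ and $\frac15(1,1,0)$, so $\mu(f,G)=\frac25$. The only singularity of $V$ is the canonical point $z^2+x_2^5+x_3^5+x_4^5=0$. The blowup with weights $(5,2,2,2)$ extracts a crepant divisor that $G$ fixes pointwise. So $\mld(V/G)\le\frac15$.
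\end{remark}

\section{Applications}\label{applications}

We now determine how small these mlds can be.

\begin{theorem}\label{bound}
Let $V$ be a Calabi--Yau complete intersection of dimension $n$, and let $G\subset\Aut_T(f)$.
\begin{enumerate}
\item If $V$ is nondegenerate or quasismooth, then $\mld(V/G)\ge\delta_n$.
\item If $V$ is a hypersurface, then $\mld(V/G)\ge\delta_n$, with equality exactly when $V/G$ is crepant birational to \eqref{liu}. Moreover, if $\mld(V/G)<1/(s_n-1)^2$, then $f$ has exactly $n+2$ monomials and $G=\Aut_T(f)$.
\end{enumerate}
\end{theorem}

Part (1) rests on the following inequality, in which $r$ and $c$ may be arbitrarily large compared with $n$.

\begin{proposition}\label{polytope}
Let $P_1,\dots,P_c\subset\R^r_{\ge0}$ be lattice polytopes, and let $n\ge0$. Put $h_j(a)=\max_{m\in P_j}a\cdot m$ and $\psi(a)=\sum_jh_j(a)-|a|$. Assume that
\begin{enumerate}
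\item[(i)] $\psi(a)>0$ for all nonzero $a\in\R^r_{\ge0}$;
\item[(ii)] all but at most $n$ of the coordinates $i$ can be matched with distinct indices $j(i)$, in such a way that the $i$th coordinate is not identically zero on $P_{j(i)}$.
\end{enumerate}
Then $\psi(a)\ge\delta_nh_j(a)$ for all $j$ and all $a\in\R^r_{\ge0}$.
\end{proposition}

\begin{proof}
We use induction on $r$, for all $n$ and $c$ at once. The case $r=0$ is trivial. Forgetting a coordinate preserves (i) and (ii), so the inequality holds on the boundary of the orthant. We may discard any $P_j$ equal to $\{0\}$.

By (i), the set $\{a\ge0:\max_jh_j(a)=1\}$ is compact, and $\psi$ has a minimum $\delta>0$ on it. Suppose that $\delta<\delta_n$. Number the polytopes so that the minimum is attained at a point with $h_1=1$.

\textbf{Step 1}: \emph{Choice of a minimizer.} The function
\[
F(a)=(1-\delta)h_1(a)+\sum_{j\ge2}h_j(a)-|a|
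\]
is convex, piecewise linear and nonnegative on the orthant. Its zero set there is a polyhedral cone $C$, on which every $h_j$ is linear. At a nonzero point of $C$ we have $\delta h_1=\psi\ge\delta\max_jh_j$. So $h_1=\max_jh_j$ at that point, and all its coordinates are positive by induction.

Choose a vertex $a$ of the polytope $C\cap\{h_1=1\}$ at which $|a|$ is minimal. Put $\lambda_j=h_j(a)\in(0,1]$, and let $Q_j$ be the face of $P_j$ on which $a$ is maximal. By (i), each coordinate is nonzero on some $P_j$, so $a_i\le1$.

The direction spaces of the $Q_j$ together span $a^\perp$. Indeed, suppose that $b$ is constant on each $Q_j$. Then $F(a+tb)$ is affine and nonnegative for $t$ near $0$, so it vanishes. Since $a$ spans an extremal ray of $C$, the vector $b$ is proportional to $a$.

Also, $Q_2,\dots,Q_c$ are independent. Otherwise, take $b$ from Lemma \ref{alternative}. For small $t>0$,
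\[
0\le F(a-tb)\le-t(1-\delta)\min_{m\in Q_1}b\cdot m\le0.
\]
So $a-tb\in C$ and $h_1(a-tb)=1$, contradicting the minimality of $|a|$.

\textbf{Step 2}: \emph{A product-sum inequality.} By Step 1 there is a basis $v_2,\dots,v_r$ of $a^\perp$ in which each vector is a difference of two vertices of some $Q_j$, and $v_j$ comes from $Q_j$ for $2\le j\le c$. Let $v_1$ be a vertex of $Q_1$. Write $a=u/d$, where $u$ is a primitive integer vector and $d=u\cdot v_1$. Then $\det(v_1,\dots,v_r)$ is a nonzero multiple of $d$. Also $d\delta=\psi(u)$ is a positive integer.

Multiply the $i$th coordinate by $a_i$ for each $i$, and divide $v_j$ by $\lambda_j$ for $j\le c$. Each of the $r$ vectors becomes a difference of two points of the simplex $\{x\ge0:|x|\le1\}$. A determinant of such vectors has absolute value at most $1$. Indeed, by multilinearity it is enough to consider differences of vertices, and these form a totally unimodular matrix. Therefore
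\begin{equation}\label{productsum}
\delta\ge\frac1d\ge\frac{a_1\cdots a_r}{\lambda_1\cdots\lambda_c}.
\end{equation}

A nonzero maximal minor of $(v_1,\dots,v_c)$ shows that (ii) holds with $r-c$ in place of $n$. By (ii) we also have $r-c\le n$, so $\delta<\delta_n\le\delta_{r-c}$. We may thus assume that $n=r-c$.

\textbf{Step 3}: \emph{Comparison with Sylvester's sequence.} For $0\le t<1$, set
\[
\nu(t)=\#\{i:a_i>t\}-\#\{j:\lambda_j>t\},\qquad
\sigma(t)=\#\{0\le i\le n:1/s_i>t\}-1.
\]
Both functions equal $n$ near $0$, and both are at most $n$ everywhere. For $\nu$ this follows from (ii), because $\lambda_{j(i)}\ge a_i$. Let $\Phi(t)=\int_0^t(\nu-\sigma)$. Then $\Phi(1)=\delta_n-\delta>0$.

We claim that $\Phi\ge0$. For $t<\min_ia_i$ this holds because $\nu\ge n\ge\sigma$ on $[0,t]$. For $\min_ia_i\le t<1$ it is enough to prove
\begin{equation}\label{tail}
\int_t^1\nu\le\int_t^1\sigma.
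\end{equation}
Let $k$ be the maximum of $\nu$ on $[t,1)$, attained at $\tau$. If $k<0$, then \eqref{tail} is clear since $\sigma\ge-1$. So let $0\le k\le n$, and put
\[
I=\{i:a_i>\tau\},\qquad J=\{j:\lambda_j>\tau\}.
\]
Then $1\in J$ and $\#J+k=\#I<r$.

List the $a_i$ with $i\in I$ and the $\lambda_j$ with $j\in J$ in decreasing order, as $a_{(l)}$ and $\lambda_{(l)}$. We have $\lambda_{(l)}\ge a_{(l+k)}$ for all $l$, since otherwise $\nu(\lambda_{(l)})\ge k+1$. This matches all but $k$ of the $i\in I$ with distinct $j\in J$ such that $\lambda_j\ge a_i$. For $j\in J$, let $P_j'\subset\R^I$ be the convex hull of the projection of $P_j$ and the unit vector matched with $j$.

The $P_j'$ satisfy (ii) with $k$ in place of $n$. They also satisfy (i), because the coordinates in $I$ vanish on $P_j$ for $j\notin J$. The maximum $\lambda_j'$ of $(a_i)_{i\in I}$ on $P_j'$ is at most $\lambda_j$. By induction,
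\[
\sum_{j\in J}\lambda_j-\sum_{i\in I}a_i\ \ge\ (1-\lambda_1')+\delta_k\lambda_1'\ \ge\ \delta_k.
\]
Thus $\int_\tau^1\nu\le-\delta_k-k\tau$. Since $\nu\le k$ on $[t,\tau]$, we get
\[
\int_t^1\nu\le-\delta_k-kt=\sum_{i=0}^k\Big(\frac1{s_i}-t\Big)-(1-t)\le\int_t^1\sigma.
\]
This proves \eqref{tail} and the claim.

Finally, using $\delta_n=\prod_{i=0}^n1/s_i$ and integrating by parts,
\[
\log\frac{a_1\cdots a_r}{\lambda_1\cdots\lambda_c}-\log\delta_n
=\int_0^1\frac{\nu(t)-\sigma(t)}{t}\,dt
=\Phi(1)+\int_0^1\frac{\Phi(t)}{t^2}\,dt>0.
\]
Together with \eqref{productsum} this gives $\delta>\delta_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}(1)]
We may assume that $V$ is nondegenerate, by Lemma \ref{deform}. By Theorem \ref{formula} and \eqref{muphi}, we must show that $\varphi(w)\ge\delta_n$ whenever $w\in N_G$ and $0<\varphi(w)<1$.

Choose a vertex $q$ of the polytope of systems of mirror charges, and let $A_j'=\{m\in A_j:q_{j,m}>0\}$. Let $L_j\subset M_\R$ be the direction space of $\conv(A_j')$. Since $q$ is a vertex, the sum $L=\sum L_j$ is direct. Let $J_0$ be the set of $j$ for which $A_j'$ is a single point $m_j$, and let $J_1$ be its complement. We claim that
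\begin{equation}\label{dimL}
\dim L\le n+\#J_1.
\end{equation}

For $j\in J_0$, let $I_j$ be the support of $m_j$. Since $q_{j,m_j}=1$, equation \eqref{charges} shows that the coordinates in $I_j$ vanish on every other $A_l'$. So the $I_j$ are disjoint, and these coordinates vanish on $L$. The $\Delta_j$ are independent, so we can choose $m_j'\in A_j$ such that the vectors $v_j=m_j'-m_j$, for $j\in J_0$, are linearly independent. The coordinates of $v_j$ outside $I_j$ are nonnegative.

Suppose that $\sum t_jv_j\in L$, and write this sum as $v_+-v_-$ according to the signs of the $t_j$. In a coordinate that belongs to some $I_j$ with $t_j>0$, the vector $v_+$ agrees with $v_-$, which is nonnegative there. All other coordinates of $v_+$ are nonnegative as well. So $v_+\in M_\R\cap\R^p_{\ge0}=\{0\}$, and no $t_j$ is positive. By symmetry none is negative. Thus the $v_j$ are linearly independent modulo $L$. Since $\dim M_\R=n+c$, this proves \eqref{dimL}.

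The polytope $\Delta'=\sum\conv(A_j')-\one\subset\Delta$ spans $L$ and contains $0$ in its relative interior. Define $\varphi'$ from $\Delta'$ as $\varphi$ was defined from $\Delta$. Then $0\le\varphi'\le\varphi$. Moreover, $\varphi'(v)$ depends only on $v|_L$, and is positive when $v|_L\ne0$. The vertices of $\Delta$ and $\Delta'$ are all congruent modulo $M_G$, so $\varphi(w)-\varphi'(w)$ is an integer. Hence $\varphi'(w)=\varphi(w)$.

By Carath\'eodory's theorem we can write $-w|_L=\sum_{i\in I}a_ie_i|_L$, where $a_i>0$ and the $e_i|_L$ are linearly independent. Let $P_j$ be the projection of $\conv(A_j')$ to $\R^I$. As in \eqref{support}, the function $\psi$ of these polytopes is $\psi(b)=\varphi'(-\sum b_ie_i)$. So condition (i) of Proposition \ref{polytope} holds, and $\psi(a)=\varphi(w)$.

To check (ii), pick a nonzero vector in $L_j$ for each $j\in J_1$. By \eqref{dimL}, these vectors span a subspace of codimension at most $n$ in $L$. The projection $L\to\R^I$ is surjective, so their images span a subspace of codimension at most $n$ in $\R^I$. A nonzero term in a nonzero minor of largest size gives the required matching.

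Finally, the numbers $a\cdot m$ with $m\in A_j'$ are nonnegative, and for fixed $j$ they differ by the integers $\langle m'-m,w\rangle$. For some $j$ they are not all equal, because $w|_L\ne0$. For this $j$ we have $h_j(a)\ge1$, and Proposition \ref{polytope} gives $\varphi(w)\ge\delta_n$.
\end{proof}

For part (2) we need two results on lattice polytopes of dimension $n+1$ whose only interior lattice point is $0$. Volumes are normalized so that a unimodular simplex has volume $1$.
\begin{itemize}
\item The dual of such a polytope has volume at most $2(s_n-1)^2$ if $n\ge2$, by \cite[Theorem 1.1]{BKN} and \cite[Theorem 4.6]{Kas}. For $n=1$ the polygon is reflexive, and the bound is $9=2(s_1-1)^2+1$.
\item If the polytope is a simplex and the smallest barycentric coordinate of $0$ is $\delta_n$, then the barycentric coordinates of $0$ are $1/s_0,\dots,1/s_n,\delta_n$ \cite[Theorem 2.1(b)]{AKN}.
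\end{itemize}

\begin{proof}[Proof of Theorem \ref{bound}(2)]
Let $P=\conv(e_1,\dots,e_p)$. A nonzero interior point $w$ of $P$ satisfies $0<\varphi(w)<1$, by Lemma \ref{positive}(1) and the convexity of $\varphi$. Since $\varphi$ is integral on $N$, the only interior lattice point of $P$ is $0$. The polytope $\Delta$ lies in the dual $P^*=\{m:\langle m,e_\rho\rangle\ge-1\text{ for all }\rho\}$, so
\[
|G|\cdot\mathrm{Vol}_{M_G}(\Delta)=\mathrm{Vol}_M(\Delta)\le2(s_n-1)^2+1.
\]
Here $\mathrm{Vol}_{M_G}(\Delta)$ is a positive integer.

As $1/(s_n-1)^2>\delta_n$, we may assume that $\mld(V/G)<1/(s_n-1)^2$. Then $|G|>(s_n-1)^2$ by \eqref{cyclic}, which forces $\mathrm{Vol}_{M_G}(\Delta)=1$. So $\Delta$ is a translate of a unimodular simplex for $M_G$. Thus $f$ has exactly $n+2$ monomials, and the differences of their exponents generate $M_G$. In particular $G=\Aut_T(f)$ and $f$ is nondegenerate. Part (1) gives $\mld(V/G)\ge\delta_n$.

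By Remark \ref{shioda}, $V/G$ is crepant birational to $(\PP^n,\sum(1-q_i)H_i)$, where the $q_i$ are the barycentric coordinates of $0$ in $\Delta$. Since $\Delta\subset P^*$, the only point of $M$ in the interior of $\Delta$ is $0$. If $\min q_i=\delta_n$, the theorem of Averkov, Kr\"umpelmann and Nill identifies this pair with \eqref{liu}. Conversely, any pair crepant birational to \eqref{liu} has mld $\delta_n$.
\end{proof}

In weighted projective space, the group need not be toric.

\begin{corollary}\label{allgroups}
Let $V$ be a well-formed quasismooth weighted complete intersection of dimension $n\ge1$ whose degrees and weights have the same sum. Then $\mld(V/G)\ge\delta_n$ for every finite group $G\subset\Aut(V)$.
\end{corollary}

\begin{proof}
For $n\le2$ the bound holds for all klt Calabi--Yau pairs with standard coefficients \cite{ETW}. Let $n\ge3$. By \eqref{cyclic} we may assume that $G=\langle g\rangle$.

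The homogeneous coordinate ring $R$ of $V$ is a complete intersection of dimension at least $4$ with an isolated singularity, so it is factorial \cite[Expos\'e XI, Corollaire 3.14]{SGA}. Hence $\mathcal O_V(1)$ is the ample generator of $\mathrm{Cl}(V)\cong\Z$, and $g$ lifts to a graded automorphism of $R=\bigoplus_kH^0(V,\mathcal O_V(k))$. After rescaling, the lift has finite order. We can therefore choose a minimal homogeneous presentation of $R$ whose generators and relations are eigenvectors. This presentation again exhibits $V$ as a well-formed quasismooth Calabi--Yau complete intersection. It meets the torus, since the generators are nonzero in the domain $R$. Now $g$ is a toric automorphism of the equations, and Theorem \ref{bound}(1) applies.
\end{proof}

\end{document}
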